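\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\det}{\operatorname{det}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RHom}{R\!\Hom}
\newcommand{\et}{\text{\it \'{e}t}}
\newcommand{\fg}{\text{\it fg}}
\newcommand{\red}{\text{\it red}}
\newcommand{\tors}{\text{\it tors}}
\newcommand{\Wc}{\text{\it W,c}}
\newcommand{\tpi}{2\pi\mathrm{i}}
\newcommand{\hT}{\widehat{T}}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
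\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Zeta-values of cellular arithmetic schemes\\ at negative integers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Beshenov \cite{B2} proved the Weil-\'etale conjectures on the vanishing order
  and special value of $\zeta(X,s)$ at $s=n<0$ for cellular schemes $X$ over
  certain one-dimensional bases. We give a shorter proof, starting from the same
  theorem on abelian number fields. We first eliminate the Weil-\'etale complex
  from the conjectures by an explicit product formula. Over a regular base, the
  closures of the cells then split every term of this formula.
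\end{abstract}

\section{Introduction}

An \textbf{arithmetic scheme} is a separated $\ZZ$-scheme $X$ of finite type. Its
\textbf{zeta function} is the product
$\zeta(X,s)=\prod_x(1-|\kappa(x)|^{-s})^{-1}$ over the closed points. When this
function continues meromorphically to an integer $n$, its leading Laurent
coefficient at $n$ is the \textbf{special value} $\zeta^*(X,n)$.

Lichtenbaum proposed to describe such values by \textbf{Weil-\'etale cohomology}
\cite{Lichtenbaum}. For proper regular schemes, Morin \cite{Morin} and
Flach--Morin \cite{FM} gave this proposal a precise form. For $n<0$, Beshenov
\cite{B1,B2} dropped properness and regularity and formulated four conjectures.

\begin{enumerate}
\item[1)] $\mathbf{L}^c(X_\et,n)$: \emph{every group $H^i(X_\et,\ZZ^c(n))$ is
    finitely generated.} This allows one to define a perfect complex
  $R\Gamma_\Wc(X,\ZZ(n))$.

\item[2)] $\mathbf{B}(X,n)$: \emph{the regulator pairing is perfect over $\RR$.}
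  This gives an isomorphism
  $\lambda\colon\RR\to(\det_\ZZ R\Gamma_\Wc(X,\ZZ(n)))\otimes\RR$
  (see \S\ref{sec:setup}).

\item[3)] $\mathbf{VO}(X,n)$:
  $\ord_{s=n}\zeta(X,s)=\sum_i(-1)^i\,i\,\rk H^i_\Wc(X,\ZZ(n))$.

\item[4)] $\mathbf{C}(X,n)$: \emph{the element $\lambda(\zeta^*(X,n)^{-1})$
    generates $\det_\ZZ R\Gamma_\Wc(X,\ZZ(n))$.}
\end{enumerate}

A $B$-scheme is \textbf{$B$-cellular} if it has a finite filtration by closed
subschemes whose successive differences are, as $B$-schemes, finite disjoint
unions of affine spaces $\AA^r_B$. We reprove the main theorem of \cite{B2}.

\begin{maintheorem}[Beshenov]
  Let $B$ be an arithmetic scheme of dimension one whose residue field at every
  generic point either has positive characteristic or is an abelian number field.
  Let $X$ be a $B$-cellular arithmetic scheme such that $X_{\red,\CC}$ is smooth
  and quasi-projective. Then $\zeta(X,s)$ is meromorphic on $\CC$, and
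  $\mathbf{L}^c(X_\et,n)$, $\mathbf{B}(X,n)$, $\mathbf{VO}(X,n)$,
  $\mathbf{C}(X,n)$ are true for all $n<0$.
\end{maintheorem}

The proof in \cite{B2}, modelled on \cite[\S 5]{Morin}, follows the Weil-\'etale
complex and $\lambda$ through closed-open decompositions and affine bundles. The
difficulty there is that the complex is an iterated cone and is not functorial.
Each morphism in its construction has to be compared across localization
triangles, and exactness is then recovered from $p$-adic completions.

Here we never compare the Weil-\'etale complexes of two schemes. We compute the
determinant once, for a single arbitrary $X$, in terms of regulators and orders
of finite groups (Proposition~\ref{prop:numerical}). Over a regular base, the
groups attached to a cellular scheme are direct sums of those attached to the
base, and the regulators match by Fubini's theorem (Proposition~\ref{prop:cells}).
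To reach a regular base we discard finitely many fibers over finite fields, which
only involves finite groups (Lemma~\ref{lemma:vertical}). Thus we need neither
the naturality of arithmetic duality nor the compatibility of the regulator with
distinguished triangles. The trace formulas in \'etale and rigid cohomology used
in \cite[\S 5]{B2} are replaced by the degree of one isogeny.

As in \cite{B2}, the case $X=\Spec\mathcal{O}_F$ is quoted from \cite{FM}; it is
the Tamagawa number conjecture for the abelian field $F$. From \cite{B1} we use
the construction of the Weil-\'etale complex, and from \cite{B2} only definitions.
We do not reprove the further results of \cite{B2} on arbitrary closed-open
decompositions and on the class $\mathcal{C}(\ZZ)$ generated by them.

The closest precedent is \cite{B3}, where Beshenov makes $\mathbf{C}(X,n)$
explicit for $\dim X=1$ and proves the resulting formula by removing closed
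points. Proposition~\ref{prop:numerical} and Lemma~\ref{lemma:vertical} extend
these two steps to all dimensions, and our reduction of $B$ to its standard
models is the one in \cite{B2,B3}. Numerical Euler characteristics in this
context go back to \cite{Lichtenbaum}. Splitting cohomology by closures of cells
is a classical device; see \cite{Koeck,Karpenko}.

\subsection*{Outline of the paper}

After recalling the definitions in \S\ref{sec:setup}, we put the conjectures in
numerical form in \S\ref{sec:numerical}. The basic cases are in \S\ref{sec:base},
the two operations on schemes in \S\ref{sec:operations}, and the conclusion in
\S\ref{sec:proof}. Appendix~\ref{app:volumes} contains an elementary lemma on
volumes.

\subsection*{Notation}

Throughout, $n<0$. We write $A_\RR=A\otimes\RR$, $G_\RR=\Gal(\CC/\RR)$, and
$\ZZ^c(n)=z_n(-,-\bullet)[2n]$ for Bloch's cycle complex indexed by dimension.
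On $X(\CC)$ we use the equivariant sheaf $\ZZ(n)=(\tpi)^n\ZZ$. Put
\begin{gather*}
  M(X,n)=R\Gamma(X_\et,\ZZ^c(n))\in\mathbf{D}(\ZZ),\\
  K(X,n)=R\Gamma_c(X(\CC),\ZZ(n))\in\mathbf{D}(\ZZ[G_\RR]),\\
  M^i=H^i(M),\qquad T^i=H^i(G_\RR,K),\qquad \hT^i=\widehat{H}^i(G_\RR,K).
\end{gather*}
All of these depend only on $X_\red$. The cohomology of $K$ is bounded and
finitely generated. So the groups $T^i$ are finitely generated and vanish for
$i<0$, the Tate groups $\hT^i$ are finite, and $T^i\cong\hT^i$ for $i\gg0$.

We use two standard properties of cycle complexes.
\begin{enumerate}
\item[(M1)] For $Z\subset X$ closed with complement $U$, pushforward and
  restriction give a distinguished triangle $M(Z,n)\to M(X,n)\to M(U,n)\to[1]$
  \cite[Corollary~7.2]{Geisser-duality}.
\item[(M2)] Flat pullback $M(X,n-r)[2r]\to M(\AA^r_X,n)$ is an isomorphism
  \cite[Lemma~5.11]{Morin}.
\end{enumerate}

\section{Regulator pairing and Weil-\'etale complex}
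\label{sec:setup}

This section only recalls the objects that enter the conjectures. Let $X$ be
reduced, with $X_\CC$ smooth and quasi-projective. The regulator of
\cite[\S 2]{B2} amounts to pairings
\[ \langle\ ,\ \rangle_X\colon M^i_\RR\times T^{-1-i}_\RR\to\RR, \]
and $\mathbf{B}(X,n)$ asserts that they are perfect.

They are computed as follows. A class $a\in M^i$ has an image in
$CH_{n-1}(X_\CC,k)_\QQ$, where $k=-i-2n$. Represent it by a cubical cycle $Y$ on
$X_\CC\times\square^k$, of dimension $n-1+k$, in good position with respect to
the branch cuts in $\square^k$ (see \cite[\S 5.4]{KLM} and \cite{KL}). The
comparison of simplicial and cubical cycles \cite{Levine} used here commutes with
flat pullback and proper pushforward. Represent a class in
$T^{-1-i}_\RR=H^{-1-i}_c(X(\CC),\RR(n))^{G_\RR}$ by a closed, compactly
supported, $\RR(n)$-valued form $\omega$. Then
\begin{equation}
  \label{eqn:regulator}
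  \langle a,\omega\rangle_X=
  \pm\Re\Bigl((\tpi)^{-\dim Y}\int_Y\rho_k\wedge\omega\Bigr),
\end{equation}
where $\rho_k=\log z_1\,d\log z_2\wedge\dots\wedge d\log z_k+\cdots$ is the current
on $\square^k$ of \cite[\S 5.3]{KLM}, and the sign depends only on degrees and
dimensions. Indeed, Kerr, Lewis and M\"uller-Stach
\cite[\S\S 5.5, 5.9]{KLM} send $Y$ to a triple whose last entry is the current
$\pm(\tpi)^{-\dim Y}\int_Y\rho_k\wedge(-)$. For $n<0$ the Hodge filtration term is
zero, and Deligne homology is identified with Borel--Moore homology by reducing
this last entry modulo $\RR(1-n)$. All that we need to know about $\rho_k$ is that
it does not depend on $X$.

Now assume $\mathbf{L}^c(X_\et,n)$. The Weil-\'etale complex is built in three
steps from a certain complex of torsion sheaves $\ZZ(n)$ on $X_\et$.

\begin{enumerate}
\item[(W1)] Duality identifies $R\widehat{\Gamma}_c(X_\et,\ZZ(n))$ with
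  $\RHom(M,\QQ/\ZZ)[-2]$. The canonical morphism from this complex to
  $R\Gamma_c(X_\et,\ZZ(n))$ has a cone with cohomology groups $\hT^i$
  \cite[Theorem~I, Lemma~4.1]{B1}.

\item[(W2)] The complex $E=R\Gamma_\fg(X,\ZZ(n))$ is the cone of the composition
  \[ \RHom(M,\QQ)[-2]\to\RHom(M,\QQ/\ZZ)[-2]\to R\Gamma_c(X_\et,\ZZ(n)). \]
  Its cohomology groups $E^i$ are finitely generated, and $E^i=M^i=0$ for $i\ll0$
  \cite[\S\S 4, 5]{B1}.

\item[(W3)] The complex $W=R\Gamma_\Wc(X,\ZZ(n))$ is the fiber of a morphism
  $E\to R\Gamma(G_\RR,K)$ that vanishes after tensoring with $\RR$. It is perfect
  \cite[\S 7]{B1}.
\end{enumerate}

Write $W^i=H^i(W)$. Under $\mathbf{B}(X,n)$ we obtain exact sequences and
isomorphisms
\begin{equation}
  \label{eqn:real}
  0\to T^{i-1}_\RR\to W^i_\RR\to E^i_\RR\to0,\qquad
  E^i_\RR\cong\Hom(M^{1-i},\RR)\cong T^{i-2}_\RR.
\end{equation}
Hence each line $\det T^j_\RR$ occurs twice in
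$\bigotimes_i(\det W^i_\RR)^{(-1)^i}$, with opposite exponents. Cancelling these
pairs gives the trivialization $\lambda$ of \cite[\S 4]{B2}, up to sign.

\section{Numerical form of Conjectures $\mathbf{VO}(X,n)$ and $\mathbf{C}(X,n)$}
\label{sec:numerical}

\begin{definition}
  Assume $\mathbf{L}^c(X_\et,n)$ and $\mathbf{B}(X,n)$. Let $R_i$ be the absolute
  value of the determinant of the regulator pairing in $\ZZ$-bases of $M^i$ and
  $T^{-1-i}$ modulo torsion, with $R_i=1$ in rank zero. Set
  \begin{gather*}
    c_i(X,n)=\frac{|M^i_\tors|}{R_i}\cdot\frac{|T^{1-i}_\tors|}{|\hT^{1-i}|},\\
    c(X,n)=\prod_{i\in\ZZ}c_i(X,n)^{(-1)^i},\qquad
    e(X,n)=\sum_{i\in\ZZ}(-1)^i\rk T^i.
  \end{gather*}
\end{definition}

If $X$ has real points, infinitely many $M^i$ may be nonzero. The Tate groups
compensate for this exactly.

\begin{proposition}
  \label{prop:numerical}
  Assume $\mathbf{L}^c(X_\et,n)$ and $\mathbf{B}(X,n)$. Then $c_i(X,n)=1$ for
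  $|i|\gg0$. If $\zeta(X,s)$ continues meromorphically to $s=n$, then
  $\mathbf{VO}(X,n)$ and $\mathbf{C}(X,n)$ together are equivalent to
  \begin{equation}
    \label{eqn:numerical}
    \zeta(X,s)\sim\pm\,c(X,n)\,(s-n)^{e(X,n)}\qquad\text{as }s\to n.
  \end{equation}
\end{proposition}

\begin{proof}
  By \eqref{eqn:real} we have $\rk W^i=\rk T^{i-1}+\rk T^{i-2}$, so
  \[ \sum_i(-1)^i\,i\,\rk W^i=\sum_j(-1)^j\bigl((j+2)-(j+1)\bigr)\rk T^j=e(X,n). \]
  This takes care of the vanishing order.

  Put $D=\RHom(M,\ZZ)[-1]$. It is the cone of the first arrow in (W2). By (W1)
  and the octahedral axiom, there is an exact sequence
  \begin{equation}
    \label{eqn:octahedron}
    \cdots\to D^i\to E^i\to\hT^i\to D^{i+1}\to\cdots,
  \end{equation}
  in which $D^i_\RR\to E^i_\RR$ respects, up to sign, the identifications of both
  sides with $\Hom(M^{1-i},\RR)$. The groups $D^i=H^i(D)$ are described by
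  \begin{equation}
    \label{eqn:uct}
    0\to\Ext(M^{2-i},\ZZ)\to D^i\to\Hom(M^{1-i},\ZZ)\to0.
  \end{equation}

  For $|i|\gg0$ the group $T^{-1-i}$ is finite, so $R_i=1$. For $i\ll0$ we have
  $M^i=0$ and $T^{1-i}\cong\hT^{1-i}$. For $i\gg0$ we have $T^{1-i}=0$, and
  \eqref{eqn:octahedron} gives $\hT^{1-i}\cong D^{2-i}$, a finite group of order
  $|M^i_\tors|$ by \eqref{eqn:uct}. In both cases $c_i=1$.

  We now use the numbers $[A]=|A_\tors|/\vol(A_\RR/A)$ of
  Appendix~\ref{app:volumes}. Give $T^i_\RR$ the Haar measure for which $T^i$ has
  covolume~$1$. Transport it to $D^{i+2}_\RR\cong E^{i+2}_\RR$ by
  \eqref{eqn:real}, and give $W^i_\RR$ the product measure. The lattice
  $\Hom(M^{1-i},\ZZ)$ then has covolume $1/R_{1-i}$, so
  \[ [T^i]=|T^i_\tors|,\qquad [D^i]=|M^{2-i}_\tors|\,R_{1-i}. \]
  By construction, $\pm\lambda(1)$ is the alternating tensor product of the
  elements of volume $1$ in the lines $\det W^i_\RR$. By part 1) of
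  Lemma~\ref{lemma:volumes}, Conjecture $\mathbf{C}(X,n)$ therefore says that
  $|\zeta^*(X,n)|=\prod_i[W^i]^{(-1)^i}$.

  Take $N\gg0$. Apply part 2) of that lemma to the sequence
  $\cdots\to W^i\to E^i\to T^i\to\cdots$ between the zero terms $W^{-N}$ and
  $W^{N+1}$, and then to \eqref{eqn:octahedron} between the zero terms $E^{-N}$
  and $D^{N+1}$. The measures were chosen to be compatible in both, and we get
  \begin{align*}
    \prod_i[W^i]^{(-1)^i}
    &=\prod_{|i|\le N}\Bigl(\frac{[E^i]}{[T^i]}\Bigr)^{(-1)^i}
     =\prod_{|i|\le N}\Bigl(\frac{|\hT^i|}{[T^i]\,[D^{i+1}]}\Bigr)^{(-1)^i}\\
    &=\prod_{|i|\le N}
      \Bigl(\frac{|\hT^i|}{|T^i_\tors|\,|M^{1-i}_\tors|}\Bigr)^{(-1)^i}
      \cdot\prod_i R_i^{-(-1)^i}.
  \end{align*}
  Replacing $i$ by $1-i$ in the first product on the last line gives $c(X,n)$.
\end{proof}

\begin{definition}
  An arithmetic scheme $X$ is \textbf{good} if $X_{\red,\CC}$ is smooth and
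  quasi-projective, $\zeta(X,s)$ is meromorphic on $\CC$, and
  $\mathbf{L}^c(X_\et,n)$, $\mathbf{B}(X,n)$ and \eqref{eqn:numerical} hold for
  all $n<0$.
\end{definition}

Our task is to show that the schemes of the main theorem are good, and the
Weil-\'etale complex will not appear again. Goodness depends only on $X_\red$, and
a finite disjoint union of good schemes is good. When $X(\CC)=\varnothing$, the
conjectures $\mathbf{L}^c$ and $\mathbf{B}$ together say that all $M^i$ are
finite, and then $c_i=|M^i|$ and $e=0$.

\begin{example}
  Let $X=\Spec\ZZ$ and $n=-1$. The nonzero groups $M^i$ are $M^{-1}=\ZZ/24$ and
  $M^0=M^2=M^4=\dots=\ZZ/2$. For even $i\ge2$ the group $M^i$ cancels against
  $\hT^{1-i}=\ZZ/2$. We are left with $c=2/24=|\zeta(-1)|$.
\end{example}

\section{Case of finite fields, curves and number rings}
\label{sec:base}

The following calculation is classical.

\begin{proposition}
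  \label{prop:finite-fields}
  A connected smooth projective scheme $X$ of dimension $d\le1$ over a finite
  field is good.
\end{proposition}

\begin{proof}
  Let $\FF_q$ be the field of constants and $p$ its characteristic. Put
  $t=q^{-n}$ and $m=d-n>d$, so that $\ZZ^c(n)=\ZZ(m)[2d]$.

  The cohomology groups of $\QQ(m)$ on $X_\et$ are the summands $CH^m(X,j)_\QQ$ of
  $K_j(X)_\QQ$ \cite{Levine}. They vanish for $j=0$ because $m>d$, and for $j>0$
  because $K_j(X)$ is torsion \cite{Quillen,Harder}. On $X_\et$ we have
  $\ZZ/\ell^r(m)\cong\mu_{\ell^r}^{\otimes m}$ for $\ell\ne p$ \cite{GL2}, and
  $\ZZ/p^r(m)\cong W_r\Omega^m_{\log}[-m]=0$ \cite{GL1}. Hence
  \[ M^i\cong H^{i+2d-1}(X_\et,A(m)),\qquad
    A(m)=\bigoplus_{\ell\ne p}\QQ_\ell/\ZZ_\ell(m). \]

  Let $\phi$ be the arithmetic Frobenius. If $d=0$, then $1-\phi=1-t$ is
  surjective on $A(m)$. So only $M^1$ can be nonzero, it has order $t-1$, and
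  $c(X,n)=1/(t-1)=|\zeta(X,n)|$.

  If $d=1$, let $J$ be the Jacobian and $\pi$ its Frobenius endomorphism. By
  Weil's theorem,
  \[ \zeta(X,s)=\frac{P(q^{-s})}{(1-q^{-s})(1-q^{1-s})}, \]
  where $P\in1+u\,\ZZ[u]$ and $P(u)=\deg(1-u\pi)$ for integers $u$. Since
  $P(t)\equiv1\pmod p$, the map $1-t\pi$ is an isogeny of degree prime to $p$.
  The cohomology groups of $X_{\overline{\FF}_q}$ with coefficients in $A(m)$,
  in degrees $0,1,2$, are
  \[ A(m),\qquad\bigoplus_{\ell\ne p}J[\ell^\infty](m-1),\qquad A(m-1). \]
  On them $1-\phi$ acts as $1-qt$, $1-t\pi$, $1-t$, in each case surjectively.
  By the Hochschild--Serre spectral sequence, $M^{-1},M^0,M^1$ are the three
  kernels and the other $M^i$ vanish. The kernels have orders $qt-1$, $P(t)$,
  $t-1$, so $c(X,n)=\zeta(X,n)$.
\end{proof}

For number rings we quote the known result.

\begin{theorem}
  \label{thm:number-rings}
  Let $F/\QQ$ be an abelian number field and $X=\Spec\mathcal{O}_F$. For every
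  $n<0$, Conjectures $\mathbf{L}^c(X_\et,n)$, $\mathbf{B}(X,n)$ and
  $\mathbf{C}(X,n)$ hold, and $\ord_{s=n}\zeta_F(s)=\rk T^0$. In other words,
  $X$ is good.
\end{theorem}

For finite generation see \cite[Proposition~4.14]{Geisser-structure}. The
statement $\mathbf{B}(X,n)$ is Borel's theorem, combined with the comparison of
regulators \cite{Burgos}. The order of vanishing is $r_1+r_2$ for even $n$ and
$r_2$ for odd $n$ by the functional equation, and this is $\rk T^0=e(X,n)$. The
statement $\mathbf{C}(X,n)$ is \cite[\S 5.8.3, Proposition~5.35]{FM}, which rests
on the work of Huber--Kings, Burns--Greither and Flach \cite{HK,BG,Flach}.

\begin{remark}
  Written out, the special value formula is
  $|\zeta_F^*(n)|=|M^0|\,R_{-1}/|M^{-1}_\tors|$; compare \cite[\S 1]{B3}. The
  pairing \eqref{eqn:regulator} is a sum over all embeddings $F\to\CC$, so a
  complex place counts twice, as in Dirichlet's regulator. Thus $R_{-1}$ is
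  $2^{r_2}$ times the covolume of Beilinson's regulator relative to the lattice
  $(\prod_{F\to\CC}\ZZ(-n))^{G_\RR}$.
\end{remark}

\section{Two operations on schemes}
\label{sec:operations}

\begin{lemma}
  \label{lemma:vertical}
  Let $Z\subset X$ be a good closed subscheme with $Z(\CC)=\varnothing$. Then $X$
  is good if and only if $U=X\setminus Z$ is good.
\end{lemma}

\begin{proof}
  The groups $M^i(Z,n)$ are finite, and almost all of them vanish by
  Proposition~\ref{prop:numerical}. By (M1), the restriction
  $M^i(X,n)\to M^i(U,n)$ has finite kernel and cokernel. As $X_\CC=U_\CC$, the two
  schemes have the same groups $T^i$ and $\hT^i$, and restriction preserves the
  pairing \eqref{eqn:regulator}. So $\mathbf{L}^c$ and $\mathbf{B}$ hold for $X$
  exactly when they hold for $U$, and $e(X,n)=e(U,n)$.

  Suppose that they hold. Give $M^i(X,n)_\RR=M^i(U,n)_\RR$ the measure for which
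  the lattice dual to $T^{-1-i}$ has covolume $1$. Then $[M^i]=|M^i_\tors|/R_i$
  for both schemes. Apply Lemma~\ref{lemma:volumes} to the long exact sequence of
  (M1), cut off at two distant zero terms $M^{\pm N}(Z,n)$. It gives
  $c(X,n)=c(Z,n)\,c(U,n)$. Since also $\zeta(X,s)=\zeta(Z,s)\,\zeta(U,s)$, the
  lemma follows.
\end{proof}

\begin{proposition}
  \label{prop:cells}
  Let $B$ be a good, connected, regular arithmetic scheme of dimension at most
  one. Then every $B$-cellular arithmetic scheme $X$ with $X_{\red,\CC}$ smooth
  and quasi-projective is good.
\end{proposition}

\begin{proof}
  We may assume that $X$ is reduced. Number the cells
  $C_j\cong\AA^{r_j}_B$, $1\le j\le m$, so that each $C_1\cup\dots\cup C_j$ is
  closed. Let $V_j\subset X$ be the closure of $C_j$ with its reduced structure.
  It is integral and dominates $B$, whose local rings are fields or discrete
  valuation rings. So $V_j\to B$ is flat, of relative dimension $r_j$. Flat
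  pullback followed by pushforward defines
  \[ \gamma_j\colon M(B,n-r_j)[2r_j]\to M(V_j,n)\to M(X,n). \]

  The set $B(\CC)$ is finite, and the fiber $V_{j,b}$ over $b\in B(\CC)$ is a
  complex variety of dimension $r_j$. Thus $K(V_j,n)$ has no cohomology above
  degree $2r_j$. Restriction to $V_j$, truncation, and the maps
  $(\tpi)^{-r_j}\int_{V_{j,b}}$ define
  \[ \tau_j\colon K(X,n)\to H^{2r_j}_c(V_j(\CC),\ZZ(n))[-2r_j]\to K(B,n-r_j)[-2r_j]. \]
  This is a morphism in $\mathbf{D}(\ZZ[G_\RR])$, because complex conjugation
  multiplies both the orientation and $(\tpi)^{r_j}$ by $(-1)^{r_j}$.

  We claim that
  \begin{equation}
    \label{eqn:splitting}
    \begin{aligned}
      (\gamma_j)&\colon\bigoplus_j M(B,n-r_j)[2r_j]\to M(X,n),\\
      (\tau_j)&\colon K(X,n)\to\bigoplus_j K(B,n-r_j)[-2r_j]
    \end{aligned}
  \end{equation}
  are isomorphisms. The closed subscheme $Z=X\setminus C_m$ contains
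  $V_1,\dots,V_{m-1}$, and by induction on $m$ the claim holds for $Z$. Consider
  the triangles
  \begin{gather*}
    M(Z,n)\to M(X,n)\xrightarrow{f}M(C_m,n)\to[1],\\
    K(C_m,n)\xrightarrow{g}K(X,n)\to K(Z,n)\to[1].
  \end{gather*}
  The map $f\circ\gamma_m$ is the isomorphism (M2). The map $\tau_m\circ g$ is
  integration over copies of $\CC^{r_m}$, which is also an isomorphism. So
  $\gamma_m$ and $\tau_m$ split the two triangles, and the claim follows.

  Next let $a\in M^i(B,n-r_j)$ be represented over $b\in B(\CC)$ by a cycle $Y_b$
  on $\square^k$ in good position. Then $\gamma_j(a)$ is represented by
  $\sum_b V_{j,b}\times Y_b$, which is again in good position. Since $\rho_k$
  lives on $\square^k$ and $\omega$ on $X(\CC)$, Fubini's theorem turns
  \eqref{eqn:regulator} into
  \begin{align*}
    \langle\gamma_j(a),\omega\rangle_X
    &=\pm\Re\sum_b\Bigl((\tpi)^{-\dim Y_b}\int_{Y_b}\rho_k\Bigr)
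      \Bigl((\tpi)^{-r_j}\int_{V_{j,b}}\omega\Bigr)\\
    &=\pm\langle a,\tau_j(\omega)\rangle_B.
  \end{align*}
  The sign is independent of $b$, as the points of $B(\CC)$ are conjugate under
  $\operatorname{Aut}(\CC)$.

  Under \eqref{eqn:splitting}, the groups $M^i$, $T^i$, $\hT^i$ of $X$ are
  therefore direct sums of those of $B$, and the regulator pairing is, up to
  signs, the orthogonal sum of the pairings for $B$. This proves
  $\mathbf{L}^c(X_\et,n)$ and $\mathbf{B}(X,n)$, and it gives
  $c_i(X,n)=\prod_j c_{i+2r_j}(B,n-r_j)$. All shifts are even, so
  \[ c(X,n)=\prod_j c(B,n-r_j),\qquad e(X,n)=\sum_j e(B,n-r_j). \]
  Finally $\zeta(X,s)=\prod_j\zeta(B,s-r_j)$. Hence \eqref{eqn:numerical} for
  $(X,n)$ is the product of the formulas \eqref{eqn:numerical} for the pairs
  $(B,n-r_j)$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Cellularity is preserved by base change, and goodness ignores nilpotents, so we
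may assume that $B$ is reduced. At a generic point $\eta\in B$, the field
$\kappa(\eta)$ is a finite field, a function field of one variable over a finite
field, or an abelian number field. Accordingly, let $B_\eta$ be
$\Spec\kappa(\eta)$, the smooth projective curve with function field
$\kappa(\eta)$, or $\Spec\mathcal{O}_{\kappa(\eta)}$. It is good by
Proposition~\ref{prop:finite-fields} and Theorem~\ref{thm:number-rings}.

Since $B$ is birational to $\coprod_\eta B_\eta$, it has a dense open subscheme
$U=\coprod_\eta U_\eta$ with $U_\eta$ isomorphic to the complement of finitely
many closed points in $B_\eta$. Closed points are good by
Proposition~\ref{prop:finite-fields}, so each $U_\eta$ is good by
Lemma~\ref{lemma:vertical}. The reduced complement $S=B\setminus U$ is also a
finite set of closed points.

Apply Proposition~\ref{prop:cells} over each $U_\eta$ and over each point of $S$.
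It shows that $X\times_BU$ and $X\times_BS$ are good. The latter has no complex
points, so $X$ is good by Lemma~\ref{lemma:vertical}. By
Proposition~\ref{prop:numerical}, this is the assertion of the main theorem.
\qed

\appendix
\section{Determinants and volumes}
\label{app:volumes}

Let $A$ be a finitely generated abelian group with a Haar measure on $A_\RR$,
taken to have mass $1$ if $A_\RR=0$. Write $A_\RR/A$ for the cokernel of
$A\to A_\RR$, and put
\[ [A]=\frac{|A_\tors|}{\vol(A_\RR/A)}. \]
In a short exact sequence, the measures are \textbf{compatible} if the middle one
is the product of the outer ones. In a longer exact sequence they are compatible
if the images of the maps can be given measures that make all the resulting short
exact sequences compatible.

\begin{lemma}
  \label{lemma:volumes}
  \leavevmode
  \begin{enumerate}
  \item[1)] If $v\in\det A_\RR$ has volume $1$, then
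    $\det_\ZZ A\subset\det A_\RR$ is generated by $[A]^{-1}v$.
  \item[2)] For an exact sequence $0\to A_0\to\dots\to A_m\to0$ with compatible
    measures, $\prod_j[A_j]^{(-1)^j}=1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The resolution $k\ZZ\to\ZZ$ gives $\det_\ZZ(\ZZ/k)=\frac1k\ZZ$. So $\det_\ZZ A$
  is generated by $|A_\tors|^{-1}a_1\wedge\dots\wedge a_r$, where $a_1,\dots,a_r$
  is a basis modulo torsion. This is 1).

  For 2) it suffices to treat $0\to A'\to A\to A''\to0$. The snake lemma gives an
  exact sequence
  \[ 0\to A'_\tors\to A_\tors\to A''_\tors\xrightarrow{\partial}
    A'_\RR/A'\to A_\RR/A\to A''_\RR/A''\to0. \]
  If the image of $\partial$ has order $\delta$, then
  \[ |A_\tors|=\frac{|A'_\tors|\,|A''_\tors|}{\delta},\qquad
    \vol(A_\RR/A)=\frac{\vol(A'_\RR/A')\,\vol(A''_\RR/A'')}{\delta}. \]
  Hence $[A]=[A']\,[A'']$.
\end{proof}

\end{document}
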